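\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem*{introthm}{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\gs}{\mathfrak g}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cwe}{cwe}
\numberwithin{equation}{section}

\title[Weil invariants in positive characteristic]{Invariants of Finite Weil Representations and Gleason's Theorem in Positive Characteristic}
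\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(A\) be a finite quadratic module of level \(N\), and let \(n\ge1\).
We prove that the invariants of the genus-\(n\) Weil representation of \(A\) commute with every base change over \(\Z[\zeta_N,1/N]\).
Their dimension is therefore the same in all characteristics not dividing \(N\).
This extends a theorem of Ehlen and Skoruppa and settles the case that they left open.
If \(A\) has a self-dual isotropic subgroup, we show that these subgroups span the invariants over every such base.
We deduce for exactly which primes \(\ell\nmid N\) Gleason's theorem on weight enumerators holds in characteristic \(\ell\).
We also show that, in every genus, the weight enumerators of doubly even self-dual binary codes span a ring over \(\Z\) that is not finitely generated.
\end{abstract}

\maketitle
\tableofcontents

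\section{Introduction}

The invariants of the Weil representation of a finite quadratic module describe both Jacobi forms of singular weight \cite{Sko} and weight enumerators of self-dual codes.
Over \(\C\) they are well understood.
If the module has a self-dual isotropic subgroup, then the characteristic functions of such subgroups span the invariants.
This theorem of Nebe, Rains and Sloane \cite[Chapter~5]{NRS} generalizes results of Gleason \cite{Gle} and Runge \cite{Run}.
In genus one, M\"uller and Scheithauer \cite{MS} found generators for an arbitrary module.

Less is known over other coefficient rings.
For a module of level \(N\) and genus one, Ehlen and Skoruppa \cite{ES} proved that the invariants over \(\F_\ell\) and over \(\C\) have the same dimension if \(\ell\equiv1\pmod N\) and \((N,\ell)\ne(2,3)\).
They noted that computations suggest the same for the excluded pair.
Two difficulties arise in general.
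If \(\ell\) divides the order of the group, invariants modulo \(\ell\) need not lift.
Even if it does not, a spanning set may lose rank modulo \(\ell\).

We show that neither happens at any prime \(\ell\nmid N\), in any genus.
We decompose the representation with respect to a maximal isotropic subgroup, as in the lattice models of the \(p\)-adic Weil representation \cite{MVW,Wal}.
For a module of \(p\)-power order, the stabilizer of each summand either acts on it through a \(p\)-group or has no fixed vector in any characteristic.
For the spanning theorem, we use M\"obius inversion over subgroups in place of averaging over the group.

Let \(A\) be a finite quadratic module of level \(N\), let \(n\ge1\), and put \(R=\Z[\zeta_N,1/N]\).
For a commutative \(R\)-algebra \(k\), write \(I(A;k)\) for the module of functions \(A^n\to k\) fixed by the Weil representation of \(\Mp_{2n}(\Z)\).
The following is proved in Theorems~\ref{thm:base-change} and~\ref{thm:span}.

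\begin{introthm}
Let \(k\) be a commutative \(R\)-algebra.
\begin{enumerate}
\item The \(R\)-module \(I(A;R)\) is projective, and \(I(A;R)\otimes_Rk\to I(A;k)\) is an isomorphism.
In particular, if \(k\) is a field, then
\[
\dim_kI(A;k)=\dim_\C I(A;\C).
\]
\item If \(A\) has a self-dual isotropic subgroup, then
\[
I(A;k)=\sum_C k\,\one_{C^n},
\]
where \(C\) runs over the self-dual isotropic subgroups of \(A\).
\end{enumerate}
\end{introthm}

Every field containing a primitive \(N\)-th root of unity is an \(R\)-algebra.
Characteristic \(2\) is thus allowed when \(N\) is odd.
The case left open in \cite{ES} is \(n=1\), \(N=2\), \(k=\F_3\).
We prove nothing at the primes dividing \(N\), where the matrices of the representation have no reduction.

For polynomial invariants the answer is different.
Put
\[
\Pi_n(A)=\prod_{p\mid\#A}\ \prod_{i=1}^n(p^{2i}-1).
\]
In Theorem~\ref{thm:gleason} we show that, in characteristic \(\ell\nmid N\), the genus-\(n\) weight enumerators of self-dual codes over \(A\) span the invariant polynomials in all admissible degrees if and only if \(\ell\nmid\Pi_n(A)\).
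Away from \(N\), the integer \(\Pi_n(A)\) is a common denominator for Gleason's theorem in all lengths.
Rings of weight enumerators over \(\Z\) were studied in genus two by Oura \cite{Our}.
We find that, for doubly even binary codes, the ring spanned by the weight enumerators is not finitely generated in any genus.

Section~\ref{sec:prelim} constructs the representation and its decomposition along an isotropic subgroup.
Section~\ref{sec:base-change} proves the base change theorem.
Section~\ref{sec:primitive} introduces primitive invariants and proves the spanning theorem.
Section~\ref{sec:applications} treats weight enumerators, the binary case in genus one, and some examples.

\subsection*{Notation}

We put \(e(t)=\exp(2\pi\sqrt{-1}\,t)\) and \(\zeta_N=e(1/N)\).
The characteristic function of a set \(X\) is \(\one_X\).

A \emph{finite quadratic module} is a finite abelian group \(A\) with a map \(Q:A\to\Q/\Z\) such that \(Q(mx)=m^2Q(x)\) for \(m\in\Z\), and such that
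\[
B(x,y)=Q(x+y)-Q(x)-Q(y)
\]
is bilinear and nondegenerate.
Its \emph{level} is the least positive integer that kills all values of \(Q\).
The level kills \(A\) and has the same prime divisors as \(\#A\).
The Gauss sum \(\gs=\sum_{x\in A}e(Q(x))\) satisfies \(\gs\overline{\gs}=\#A\).
We write \(A^-\) for \((A,-Q)\).

A subgroup \(H\) is \emph{isotropic} if \(Q(H)=0\).
In this case \(A_H=H^\perp/H\) is a finite quadratic module.
We call \(H\) \emph{self-dual} if \(H=H^\perp\).
If \(A\) is the discriminant module of an even lattice, its self-dual isotropic subgroups correspond to the even unimodular overlattices.

In Sections~\ref{sec:prelim}--\ref{sec:primitive}, \(N\) may be any positive multiple of the level.
This lets us treat subquotients of \(A\) over the same ring \(R=\Z[\zeta_N,1/N]\).
Unadorned tensor products are over \(R\).
The elements \(\#A\) and \(\gs\) are units of \(R\), and so is the difference of any two distinct \(N\)-th roots of unity.

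We fix \(n\ge1\) and put \(\Lambda=\Z^n\oplus\Z^n\), with the symplectic form
\[
\langle(\alpha,\beta),(\alpha',\beta')\rangle=\alpha\cdot\beta'-\beta\cdot\alpha'.
\]
For \(x\in A\) and \(y\in A^n\), put \(\alpha x=(\alpha_ix)_i\in A^n\) and \(\beta\cdot y=\sum_i\beta_iy_i\in A\).

\section{Preliminaries}\label{sec:prelim}

\subsection{Weyl operators and transvections}

We recall the construction of Weil \cite{Wei} in a form defined over \(R\).
Let \(M=M(A)\) be the module of functions \(A^n\to R\).
For \(a=(\alpha,\beta)\in\Lambda\) and \(x\in A\), define the Weyl operator
\[
(W_a(x)f)(y)=e\bigl(B(x,\beta\cdot y)+(\alpha\cdot\beta)Q(x)\bigr)f(y+\alpha x).
\]
It depends only on \(a\) modulo the level.
Direct calculation gives
\begin{align}
W_a(x)W_a(x')&=W_a(x+x'),\qquad W_{ma}(x)=W_a(mx),\label{eq:W1}\\
W_a(x)W_b(x)&=e\bigl(\langle a,b\rangle Q(x)\bigr)W_{a+b}(x),\label{eq:W2}\\
W_a(x)W_b(x')&=e\bigl(\langle a,b\rangle B(x,x')\bigr)W_b(x')W_a(x).\label{eq:W3}
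\end{align}
Thus \(W_a\) is a representation of \(A\).
For \(z\in A\), the projector onto its eigenspace with character \(e(B(\,\cdot\,,z))\) is
\[
\pi_{a,z}=\frac1{\#A}\sum_{x\in A}e(-B(x,z))W_a(x).
\]
Put
\begin{equation}\label{eq:tau}
\tau_a=\sum_{z\in A}e(Q(z))\pi_{a,z}
=\overline{\gs}^{\,-1}\sum_{x\in A}e(-Q(x))W_a(x).
\end{equation}
The order of \(\tau_a\) divides the level, and \(\tau_{ma}=\tau_a^{m^2}\) by \eqref{eq:W1}.
If \(P\) is any \(R\)-module and \(f\in M\otimes P\), then
\begin{equation}\label{eq:fixed}
\tau_a^mf=f
\quad\Longleftrightarrow\quad
\pi_{a,z}f=0\ \text{ whenever }mQ(z)\ne0.
\end{equation}

\begin{lem}\label{lem:conjugation}
For \(a,b\in\Lambda\) and \(x'\in A\), we have
\(\tau_aW_b(x')\tau_a^{-1}=W_{b+\langle a,b\rangle a}(x')\).
\end{lem}

\begin{proof}
Put \(s=\langle a,b\rangle\).
By \eqref{eq:W1} and \eqref{eq:W2},
\[
W_{b+sa}(x')=e(-s^2Q(x'))W_a(sx')W_b(x').
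\]
Using \eqref{eq:W3}, we obtain
\[
e(-Q(x))W_{b+sa}(x')W_a(x)=e(-Q(x+sx'))W_a(x+sx')W_b(x').
\]
Summing over \(x\) gives \(W_{b+sa}(x')\tau_a=\tau_aW_b(x')\).
\end{proof}

\subsection{The Weil representation}

Let \(\Gamma\) be the free group on symbols \(t_a\), \(a\in\Lambda\).
We let \(t_a\) act on \(M\) by \(\tau_a\), and on \(\Lambda\) by the transvection \(b\mapsto b+\langle a,b\rangle a\).
The map \(\Gamma\to\Sp(\Lambda)\) is surjective.
Lemma~\ref{lem:conjugation} gives
\begin{equation}\label{eq:covariance}
\gamma W_a(x)\gamma^{-1}=W_{\gamma a}(x),
\qquad
\gamma\tau_a\gamma^{-1}=\tau_{\gamma a}
\qquad(\gamma\in\Gamma).
\end{equation}
Let \(G=G(A)\) be the image of \(\Gamma\) in \(\GL(M)\).

The image of \(\Mp_{2n}(\Z)\) under the Weil representation is generated by the operators
\begin{align*}
(T_Sf)(y)&=e\Bigl(\sum_iS_{ii}Q(y_i)+\sum_{i<j}S_{ij}B(y_i,y_j)\Bigr)f(y),\\
(F_if)(y)&=\gs^{-1}\sum_{z\in A}e(-B(y_i,z))f(y_1,\ldots,y_{i-1},z,y_{i+1},\ldots,y_n),
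\end{align*}
where \(S\) is a symmetric integral matrix and \(1\le i\le n\).

\begin{lem}\label{lem:generators}
The operators \(T_S\) and \(F_i\) generate \(G\).
Hence \(I(A;k)=(M\otimes k)^\Gamma\).
\end{lem}

\begin{proof}
The operator \(\tau_{(0,\beta)}\) is multiplication by \(e(Q(\beta\cdot y))\).
These operators generate the group of all \(T_S\).
If \(\epsilon_i\) is the \(i\)-th basis vector of \(\Z^n\), then \eqref{eq:tau} gives
\[
F_i^{-1}=\tau_{(0,\epsilon_i)}\tau_{(\epsilon_i,0)}\tau_{(0,\epsilon_i)}.
\]
The group in question is therefore generated by the \(\tau_{(0,\beta)}\) and the \(\tau_{(\epsilon_i,0)}\).
The corresponding transvections generate \(\Sp(\Lambda)\), which is transitive on primitive vectors.
By \eqref{eq:covariance} and \(\tau_{ma}=\tau_a^{m^2}\), the group contains every \(\tau_a\).
\end{proof}

For an orthogonal sum, \(M(A\oplus A')=M(A)\otimes M(A')\), and \(\Gamma\) acts diagonally.

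\begin{lem}\label{lem:group}
\begin{enumerate}
\item Let \(A=\bigoplus_pA_p\) be the primary decomposition.
Then \(G\) is generated by the commuting groups \(G(A_p)\), each acting on its own factor of \(\bigotimes_pM(A_p)\).
\item If \(A\) is a \(p\)-group, the kernel of \(\Gamma\to\Sp(\Lambda/p\Lambda)\) acts on \(M\) through a finite \(p\)-group.
\item The group \(G\) is finite, and its order divides \(\Pi_n(A)\) times a power of \(N\).
\end{enumerate}
\end{lem}

\begin{proof}
The operator \(\tau_a\) is the tensor product of the corresponding operators for the \(A_p\).
These have coprime orders, so each of them is a power of \(\tau_a\).
This proves (1).

For (2), we may assume \(A\ne0\).
Let \(q\) be its level, a power of \(p\).
The kernel of \(\Gamma\to\Sp(\Lambda/q\Lambda)\) has \(p\)-power index in the group considered.
An element of this kernel commutes with all Weyl operators by \eqref{eq:covariance}.
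It therefore commutes with all translations and all multiplications by characters of \(A^n\), so it acts by a scalar.
Every element of \(G\) has determinant of \(p\)-power order, and the rank of \(M\) is a power of \(p\).
Thus the scalar is a root of unity of \(p\)-power order in \(\Q(\zeta_N)\).
This proves (2).

Assertion (3) follows, since \(\#\Sp_{2n}(\F_p)=p^{n^2}\prod_{i=1}^n(p^{2i}-1)\).
\end{proof}

\subsection{Isotropic subgroups}

The following decomposition is the finite analogue of the generalized lattice model \cite{MVW,Wal}.
Let \(H\subset A\) be isotropic.
By \eqref{eq:W1}--\eqref{eq:W3}, the operators \(W_a(h)\) with \(h\in H\) define a representation of the finite abelian group \(H\otimes_\Z\Lambda\).
Its character group is \(\Hom(\Lambda,A/H^\perp)\).
Hence
\begin{equation}\label{eq:decomposition}
M=\bigoplus_{w\in\Hom(\Lambda,A/H^\perp)}M_w,
\end{equation}
where \(W_a(h)\) acts on \(M_w\) by \(e(B(h,w(a)))\).
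By \eqref{eq:covariance}, \(\gamma M_w=M_{w\circ\gamma^{-1}}\).
Write \(\Gamma_w\) for the stabilizer of \(w\).
For every \(R\)-module \(P\), projection gives an isomorphism
\begin{equation}\label{eq:orbits}
(M\otimes P)^\Gamma\simeq\bigoplus_w(M_w\otimes P)^{\Gamma_w},
\end{equation}
natural in \(P\), where \(w\) runs over representatives of the \(\Gamma\)-orbits.

\begin{lem}\label{lem:isotropic}
\begin{enumerate}
\item If \(f\in M_w\otimes P\) and \(\pi_{a,z}f\ne0\), then \(z+H^\perp=w(a)\).
\item For every \(w\), there is a product \(W\) of Weyl operators with \(M_w=WM_0\).
\item The module \(M_0\) consists of the functions supported on \((H^\perp)^n\) and invariant under translation by \(H^n\).
The resulting identification \(M_0\simeq M(A_H)\) is \(\Gamma\)-equivariant.
\end{enumerate}
\end{lem}

\begin{proof}
For \(h\in H\), the operator \(W_a(h)\) acts on \(\pi_{a,z}f\) both by \(e(B(h,z))\) and by \(e(B(h,w(a)))\).
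This proves (1).

By \eqref{eq:W3}, \(W_b(x)\) maps \(M_w\) onto \(M_{w+\langle\,\cdot\,,b\rangle x}\).
The maps \(\langle\,\cdot\,,b\rangle x\) generate \(\Hom(\Lambda,A/H^\perp)\), which proves (2).

The description in (3) follows by taking \(a=(0,\epsilon_i)\) and \(a=(\epsilon_i,0)\).
Under the identification, \(W_a(x)\) corresponds to \(W_a(x+H)\) for \(x\in H^\perp\).
Suppose that \(f\in M_0\) corresponds to a vector in the image of \(\pi_{a,z_0+H}\), where \(z_0\in H^\perp\).
Then \(\pi_{a,z}f=0\) unless \(z\in z_0+H\).
Since \(Q\) is constant on this coset, \(\tau_af=e(Q(z_0))f\).
This is the action of \(\tau_a\) in \(M(A_H)\).
\end{proof}

In particular, \(\one_{C^n}\) is invariant for every self-dual isotropic subgroup \(C\).

\section{Base change}\label{sec:base-change}

\subsection{Stabilizers}

We examine the summands of \eqref{eq:orbits} when \(H\) is a maximal isotropic subgroup.
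Maximality means that every \(z\in H^\perp\) with \(Q(z)=0\) lies in \(H\).

\begin{prop}\label{prop:dichotomy}
Let \(A\) be a \(p\)-group, and let \(H\) be a maximal isotropic subgroup.
For every \(w\in\Hom(\Lambda,A/H^\perp)\), at least one of the following holds.
\begin{enumerate}
\item The group \(\Gamma_w\) acts on \(M_w\) through a finite \(p\)-group.
\item For every \(R\)-module \(P\), we have \((M_w\otimes P)^{\Gamma_w}=0\).
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that \(H=H^\perp\), and let \(q\) be the level of \(A\).
By Lemma~\ref{lem:isotropic}, \(M_w\) is generated by \(f_w=W\one_{H^n}\), where \(W\) is a product of Weyl operators.
The nonzero values of \(f_w\) are \(q\)-th roots of unity.
By \eqref{eq:covariance}, the same holds for
\[
\gamma f_w=(\gamma W\gamma^{-1})\one_{H^n}
\qquad(\gamma\in\Gamma).
\]
If \(\gamma\in\Gamma_w\), then \(\gamma f_w\) is a multiple of \(f_w\), and the multiplier must be a \(q\)-th root of unity.
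Thus (1) holds.

Suppose now that \(H\ne H^\perp\), and put \(Y=\ker w\).
We distinguish two cases.

Assume that there are \(a,b\in Y\) with \(p\nmid\langle a,b\rangle\).
Then \(t_a,t_b\in\Gamma_w\).
Let \(f\in(M_w\otimes P)^{\Gamma_w}\).
If \(\pi_{a,z}f\ne0\), then \(Q(z)=0\) by \eqref{eq:fixed}, and \(z\in H^\perp\) by Lemma~\ref{lem:isotropic}(1).
Hence \(z\in H\).
It follows that \(W_a(x)f=f\) for all \(x\in H^\perp\), and likewise \(W_b(x')f=f\) for all \(x'\in H^\perp\).
By \eqref{eq:W3},
\[
\bigl(e(\langle a,b\rangle B(x,x'))-1\bigr)f=0
\qquad(x,x'\in H^\perp).
\]
Since \(A_H\) is nonzero and nondegenerate, we can choose \(x,x'\) with \(B(x,x')\ne0\).
The factor in parentheses is then a unit, so \(f=0\).
Thus (2) holds.

Assume finally that \(\langle Y,Y\rangle\subset p\Z\).
For \(\gamma\in\Gamma_w\), we have \((\gamma^{\pm1}-1)\Lambda\subset Y\).
Therefore
\[
\langle(\gamma-1)a,b\rangle=\langle a,(\gamma^{-1}-1)b\rangle\equiv0\pmod p
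\qquad(a\in Y,\ b\in\Lambda).
\]
Hence \((\gamma-1)^2=0\) on \(\Lambda/p\Lambda\).
The image of \(\Gamma_w\) in \(\Sp(\Lambda/p\Lambda)\) is thus a \(p\)-group, and (1) follows from Lemma~\ref{lem:group}(2).
\end{proof}

\subsection{The base change theorem}

\begin{thm}\label{thm:base-change}
Let \(A\) be any finite quadratic module.
Then \(M^\Gamma\) is a direct summand of the \(R\)-module \(M\), and the natural map
\[
M^\Gamma\otimes P\longrightarrow(M\otimes P)^\Gamma
\]
is an isomorphism for every \(R\)-module \(P\).
If the field \(k\) is an \(R\)-algebra, then \(\dim_kI(A;k)=\dim_\C I(A;\C)\).
\end{thm}

\begin{proof}
Suppose first that \(A\) is a \(p\)-group, and choose a maximal isotropic subgroup \(H\).
In case (1) of Proposition~\ref{prop:dichotomy}, let \(\varepsilon_w\in\End_R(M_w)\) be the average over the image of \(\Gamma_w\).
Otherwise put \(\varepsilon_w=0\).
In both cases \(\varepsilon_w\) is an idempotent, and
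\[
(M_w\otimes P)^{\Gamma_w}=(\varepsilon_wM_w)\otimes P
\]
for every \(P\).
By \eqref{eq:orbits}, the natural map is an isomorphism.
Moreover, the projection \(M\to\bigoplus_w\varepsilon_wM_w\), taken over orbit representatives, restricts to an isomorphism on \(M^\Gamma\).
Hence \(M^\Gamma\) is a direct summand.

In general, apply this to the factors \(M(A_p)\) one at a time, absorbing the other factors into \(P\).
Lemma~\ref{lem:group}(1) gives
\begin{equation}\label{eq:primary}
(M\otimes P)^\Gamma=\Bigl(\bigotimes_pM(A_p)^\Gamma\Bigr)\otimes P.
\end{equation}
This proves the first two assertions.
Since \(R\) is a domain, the projective module \(M^\Gamma\) has constant rank, which gives the last one.
\end{proof}

\section{Primitive invariants}\label{sec:primitive}

We first treat modules that are the direct sum of two isotropic subgroups, and call these \emph{split}.
We then show that every other case of the spanning theorem reduces to smaller modules.

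\subsection{Split modules}

Let \(A=L\oplus H\) as a group, with \(L\) and \(H\) isotropic.
Then \(B\) pairs \(L\) and \(H\) perfectly, \(Q(x+h)=B(x,h)\) for \(x\in L\) and \(h\in H\), and \(\gs=\#H\).
We use the classical permutation model; compare \cite[Section~2]{MG} for finite fields.
For \(f\in M\) and \(x,y\in L^n\), put
\[
\widetilde f(x,y)=\sum_{h\in H^n}f(x+h)\,e\Bigl(-\sum_iB(y_i,h_i)\Bigr).
\]
By Fourier inversion, this identifies \(M\) with the module of functions \(L^{2n}\to R\).
Substituting the definitions gives
\[
\widetilde{T_Sf}(x,y)=\widetilde f(x,y-Sx),
\]
and \(\widetilde{F_if}\) is obtained from \(\widetilde f\) by the substitution \((x_i,y_i)\mapsto(-y_i,x_i)\).
These substitutions generate the action of \(\Sp(\Lambda)\) on \(L^{2n}=\Lambda\otimes_\Z L\).
By Lemma~\ref{lem:generators}, \(f\) is invariant if and only if \(\widetilde f\) is constant on the orbits.

For a subgroup \(D\subset L\) and \(\omega\in\bigwedge^2D\), put
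\[
X(D,\omega)=\Bigl\{(x,y)\in D^{2n}:\ x_1,\ldots,x_n,y_1,\ldots,y_n\text{ generate }D,\ \sum_ix_i\wedge y_i=\omega\Bigr\}.
\]
These sets are stable under \(\Sp(\Lambda)\), and the nonempty ones partition \(L^{2n}\).
The next lemma is the algebraic form of Edmonds's classification of free abelian group actions on surfaces \cite{Edm}.
We include a proof.

\begin{lem}\label{lem:orbit}
If \(D\) is a \(p\)-group, then \(X(D,\omega)\) is empty or a single orbit.
\end{lem}

\begin{proof}
We may assume \(D\ne0\).
Write \(D=\bigoplus_{j=1}^r\Z d_j\), where \(d_j\) has order \(m_j\) and \(m_1\ge\cdots\ge m_r>1\).
An element of \(D^{2n}\) has the form \(\sum_ju_j\otimes d_j\), with \(u_j\in\Lambda\) determined modulo \(m_j\).
Its entries generate \(D\) if and only if the \(u_j\) are linearly independent modulo \(p\).
The associated element of \(\bigwedge^2D\) is
\[
\sum_{i<j}\langle u_i,u_j\rangle\,d_i\wedge d_j,
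\]
and \(\bigwedge^2D\) is the direct sum of the cyclic groups \(\Z(d_i\wedge d_j)\), \(i<j\), of order \(m_j\).

Let \((u_j)\) and \((u_j')\) represent two elements of \(X(D,\omega)\).
Then \(\langle u_i,u_j\rangle\equiv\langle u_i',u_j'\rangle\pmod{m_j}\) for \(i<j\).
By linear independence, the map
\[
\Lambda\longrightarrow(\Z/m_1\Z)^{j-1},
\qquad
v\longmapsto(\langle u_i',v\rangle)_{i<j}
\]
is surjective.
For \(j=2,\ldots,r\) in turn, we can therefore change \(u_j'\) by an element of \(m_j\Lambda\) so that all these congruences hold modulo \(m_1\).

The reduction maps \(\Sp(\Lambda)\to\Sp(\Lambda/p^s\Lambda)\) are surjective.
By Witt's theorem over \(\F_p\), we may assume \(u_j'\equiv u_j\pmod p\) for all \(j\).
Suppose that \(u_j'=u_j+p^sv_j\), where \(s\ge1\) and \(p^{s+1}\mid m_1\).
Comparing pairings gives
\[
\langle v_i,u_j\rangle\equiv\langle v_j,u_i\rangle\pmod p.
\]
Hence there is a symmetric bilinear form \(b\) on \(\Lambda/p\Lambda\) with \(b(u_j,\,\cdot\,)=\langle v_j,\,\cdot\,\rangle\) for all \(j\).
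Define \(Z\in\End(\Lambda/p\Lambda)\) by \(\langle Zv,v'\rangle=b(v,v')\).
Then \(1+p^sZ\) is symplectic modulo \(p^{s+1}\) and carries \(u_j\) to \(u_j'\) modulo \(p^{s+1}\).
By induction on \(s\), an element of \(\Sp(\Lambda)\) carries every \(u_j\) to \(u_j'\) modulo \(m_1\).
\end{proof}

\subsection{M\"obius inversion}

The self-dual isotropic subgroups of a split module have a well-known description by subgroups and alternating forms; compare \cite{Dav}.
For \(D\subset L\) and \(\eta\in\Hom(\bigwedge^2D,\Q/\Z)\), put
\[
C(D,\eta)=\{x+h:\ x\in D,\ h\in H,\ B(y,h)=\eta(y\wedge x)\text{ for all }y\in D\}.
\]
This is a subgroup, and \(Q(x+h)=\eta(x\wedge x)=0\) on it.
For fixed \(x\), the admissible \(h\) form a coset of \(H\cap D^\perp\), a group of order \([L:D]\).
Thus \(\#C(D,\eta)=\#L\), and \(C(D,\eta)\) is self-dual.

Put \(\Phi(D,\eta)=[L:D]^{-n}\one_{C(D,\eta)^n}\).
Summing over the cosets just described gives
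\begin{equation}\label{eq:transform}
\widetilde{\Phi(D,\eta)}(x,y)=
\begin{cases}
e\bigl(\eta(\sum_ix_i\wedge y_i)\bigr),&(x,y)\in D^{2n},\\
0,&\text{otherwise}.
\end{cases}
\end{equation}

\begin{dfn}
Let \(\mu\) be the M\"obius function of the poset of subgroups of \(L\).
The \emph{primitive invariant} attached to \((D,\eta)\) is
\[
\Phi^{\mathrm{prim}}(D,\eta)=\sum_{D'\subset D}\mu(D',D)\,\Phi(D',\eta_{D'}),
\]
where \(\eta_{D'}\) is the pullback of \(\eta\) to \(\bigwedge^2D'\).
\end{dfn}

\begin{prop}\label{prop:split}
Let \(A\) be a split \(p\)-group.
The vectors
\[
\Psi(D,\omega)=\frac1{\#\bigwedge^2D}\sum_\eta e(-\eta(\omega))\,\Phi^{\mathrm{prim}}(D,\eta),
\qquad X(D,\omega)\ne\emptyset,
\]
form an \(R\)-basis of \(M^\Gamma\).
In particular, \(M^\Gamma\) is spanned by the functions \(\one_{C(D,\eta)^n}\).
\end{prop}

\begin{proof}
Let \((x,y)\in L^{2n}\), and let \(D_0\) be the subgroup generated by its entries.
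By \eqref{eq:transform}, the transform of \(\Phi^{\mathrm{prim}}(D,\eta)\) vanishes at \((x,y)\) unless \(D_0\subset D\).
In that case its value is
\[
e\Bigl(\eta\Bigl(\sum_ix_i\wedge y_i\Bigr)\Bigr)\sum_{D_0\subset D'\subset D}\mu(D',D).
\]
The last sum is \(1\) if \(D_0=D\), and \(0\) otherwise.
Orthogonality of the characters of \(\bigwedge^2D\) now gives
\[
\widetilde{\Psi(D,\omega)}=\one_{X(D,\omega)}.
\]
All denominators used are units of \(R\).
By Lemma~\ref{lem:orbit}, these transforms are exactly the characteristic functions of the orbits.
\end{proof}

\subsection{The spanning theorem}

\begin{lem}\label{lem:splitting}
Let \(H\subset A\) be a self-dual isotropic subgroup.
Suppose that \(M_w^{\Gamma_w}\ne0\) for some surjective \(w:\Lambda\to A/H\).
Then \(A\) is split.
\end{lem}

\begin{proof}
We first show that, for \(z\in A\) and \(m\in\Z\),
\begin{equation}\label{eq:torsion}
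mz\in H\quad\Longrightarrow\quad mQ(z)=0.
\end{equation}
Let \(f\in M_w^{\Gamma_w}\) be nonzero, and choose \(a\in\Lambda\) with \(w(a)=z+H\).
Since \(mw(a)=0\), we have \(t_a^m\in\Gamma_w\).
Choose \(z'\) with \(\pi_{a,z'}f\ne0\).
Then \(mQ(z')=0\) by \eqref{eq:fixed}, and \(z'=z+h\) with \(h\in H\) by Lemma~\ref{lem:isotropic}(1).
Since
\[
mQ(z')=mQ(z)+B(mz,h)=mQ(z),
\]
this proves \eqref{eq:torsion}.

By \eqref{eq:torsion}, the form \(mB\) vanishes on the subgroup \(\{z:mz\in H\}=(mH)^\perp\).
Hence \(mz\in H\) implies \(mz\in(mH)^{\perp\perp}=mH\).

Write \(A/H\) as a direct sum of cyclic groups of orders \(m_1,\ldots,m_r\).
By the preceding paragraph, their generators have lifts \(z_i\in A\) with \(m_iz_i=0\).
These lifts generate a complement \(L_0=\bigoplus_i\Z z_i\) of \(H\).
Define a bilinear form \(b\) on \(L_0\) by
\[
b(z_i,z_j)=
\begin{cases}
B(z_i,z_j),&i<j,\\
Q(z_i),&i=j,\\
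0,&i>j.
\end{cases}
\]
It is well defined because \(m_iQ(z_i)=0\), and \(b(z,z)=Q(z)\) on \(L_0\).
As \(B\) pairs \(L_0\) and \(H\) perfectly, there is a homomorphism \(\lambda:L_0\to H\) with \(B(z,\lambda(z'))=-b(z,z')\).
Then \(\{z+\lambda(z):z\in L_0\}\) is an isotropic complement of \(H\).
\end{proof}

\begin{thm}\label{thm:span}
Suppose that \(A\) has a self-dual isotropic subgroup.
For every commutative \(R\)-algebra \(k\), the module \(I(A;k)\) is spanned by the functions \(\one_{C^n}\) with \(C\) self-dual and isotropic.
Moreover, every invariant with values in \(\Z[1/N]\) is a \(\Z[1/N]\)-linear combination of these functions.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:base-change}, it suffices to prove the first assertion for \(k=R\).
A subgroup is self-dual and isotropic if and only if all its primary parts are.
By \eqref{eq:primary}, we may therefore assume that \(A\) is a \(p\)-group.
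We argue by induction on \(\#A\).

If \(A\) is split, in particular if \(A=0\), we apply Proposition~\ref{prop:split}.
Suppose that \(A\) is not split, and form \eqref{eq:decomposition} for a self-dual isotropic subgroup \(H\).
Every invariant is a sum of invariants whose components lie in a single \(\Gamma\)-orbit.
Let \(f\ne0\) be such an invariant, belonging to the orbit of \(w\).

By Lemma~\ref{lem:splitting}, \(w\) is not surjective.
Hence the annihilator \(K\subset H\) of \(w(\Lambda)\) is nonzero.
All members of the orbit have the same image as \(w\), so \(W_a(h)f=f\) for all \(a\in\Lambda\) and \(h\in K\).
Lemma~\ref{lem:isotropic}(3), applied to \(K\), identifies \(f\) with an invariant in \(M(A_K)\).
The module \(A_K\) is smaller than \(A\) and has the self-dual isotropic subgroup \(H/K\).
Its self-dual isotropic subgroups are the groups \(C/K\), where \(C\supset K\) is self-dual and isotropic in \(A\).
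Since \(\one_{(C/K)^n}\) corresponds to \(\one_{C^n}\), the induction hypothesis gives the assertion for \(f\).

Finally, \(R\) has a \(\Z[1/N]\)-basis containing \(1\).
Taking the coefficient of \(1\) in an \(R\)-linear combination proves the last assertion.
\end{proof}

\begin{cor}
Let \(A\) and \(A'\) have levels dividing \(N\), and let the field \(k\) be an \(R\)-algebra.
The dimension of \(\Hom_{k\Gamma}(M(A)\otimes k,M(A')\otimes k)\) does not depend on \(k\).
The algebra \(\End_{k\Gamma}(M(A)\otimes k)\) is spanned by the operators with matrices \(\one_{C^n}\), where \(C\) is a self-dual isotropic subgroup of \(A\oplus A^-\).
\end{cor}

\begin{proof}
The matrix of \(\tau_a\) on \(M(A)\) is unitary, and its complex conjugate is the matrix of \(\tau_a\) on \(M(A^-)\).
Thus \(M(A^-)\) is dual to \(M(A)\), and the first space is \(I(A'\oplus A^-;k)\).
The diagonal of \(A\oplus A^-\) is self-dual and isotropic.
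Now apply Theorems~\ref{thm:base-change} and~\ref{thm:span}.
\end{proof}

\section{Applications to weight enumerators}\label{sec:applications}

\subsection{Integrality}

From now on \(N\) is the level of \(A\).
A \emph{self-dual code of length \(m\)} over \(A\) will mean a self-dual isotropic subgroup of the orthogonal sum \(A^{\oplus m}\).
For \(A=\Z/2\Z\) with \(Q(1)=1/4\), these are the doubly even self-dual binary codes.
For \(A=\Z/2h\Z\) with \(Q(x)=x^2/4h\), they are the Type~II codes of \cite{BDHO}.
For \(A=\Z/h\Z\) with \(h\) odd and \(Q(x)=x^2/h\), they are the Euclidean self-dual codes.

Fix \(c\ge1\) for which a self-dual code of length \(c\) exists, and call the multiples of \(c\) \emph{admissible}.
One can always take \(c=8\).
Indeed, the four-square theorem gives an integral \(4\times4\) matrix \(U\) with \({}^tUU=s\cdot1_4\) and \(s\equiv-1\pmod N\), and the graph of \(U\) is a self-dual code.

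The symmetric algebra of \(M\) is the polynomial ring \(R[X]\) in variables \(X_y\), \(y\in A^n\), where \(X_y\) corresponds to \(\one_{\{y\}}\).
Let
\[
\sigma:M(A^{\oplus m})=M^{\otimes m}\longrightarrow R[X]_m
\]
be the natural \(\Gamma\)-equivariant surjection.
The genus-\(n\) complete weight enumerator of a code \(C\) is \(\cwe_n(C)=\sigma(\one_{C^n})\).

For admissible \(m\ge0\), let \(\cJ_m\) be the group of invariant forms of degree \(m\) with coefficients in \(\Z\).
Let \(\cW_m\subset\cJ_m\) be the \(\Z\)-span of the weight enumerators of the self-dual codes of length \(m\).
Put \(\cJ=\bigoplus_m\cJ_m\) and \(\cW=\bigoplus_m\cW_m\).
Both are rings, since \(\cwe_n(C\oplus C')=\cwe_n(C)\cwe_n(C')\).

The next lemma adapts the usual description of the zeros of the transfer in modular invariant theory \cite{CW}.

\begin{lem}\label{lem:zero}
Let the field \(k\) be an \(R\)-algebra whose characteristic \(\ell\) divides \(\Pi_n(A)\).
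Then the image \(\overline G\) of \(G\) in \(\GL(M\otimes k)\) contains an element of order \(\ell\).
Moreover, there is a point \(u\in k^{A^n}\) with the following properties.
\begin{enumerate}
\item Every element of \(\cW_m\) with \(m>0\) vanishes at \(u\).
\item For some admissible \(m>0\), there is an \(F\in\cJ_m\) with \(F(u)\ne0\).
\end{enumerate}
\end{lem}

\begin{proof}
Choose \(p\mid\#A\) such that \(\ell\) divides \(\#\Sp_{2n}(\F_p)\).
Suppose that \(\gamma\in\Gamma\) acts trivially on \(M\otimes k\).
By \eqref{eq:covariance} and \eqref{eq:W3},
\[
e\bigl(\langle\gamma a-a,b\rangle B(x,x')\bigr)=1\quad\text{in }k
\]
for all \(a,b\in\Lambda\) and \(x,x'\in A\).
Taking \(B(x,x')\) of order \(p\), we see that \(\gamma\) acts trivially on \(\Lambda/p\Lambda\).
Thus \(\overline G\) maps onto \(\Sp_{2n}(\F_p)\), and so it contains an element \(g\) of order \(\ell\).

The operator \(g-1\) is nilpotent and nonzero on the dual space \(k^{A^n}\) of \(M\otimes k\).
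Choose \(v\) such that \(u=gv-v\) is nonzero and fixed by \(g\).
An invariant tensor \(t\in(M\otimes k)^{\otimes m}\) is a \(g\)-invariant multilinear form on the dual space.
For \(m>0\), we obtain
\[
\sigma(t)(u)=t(u,\ldots,u)=t(gv,gu,\ldots,gu)-t(v,u,\ldots,u)=0.
\]
Taking \(t=\one_{C^n}\) proves (1).

For (2), choose \(y\) with \(X_y(u)\ne0\), and consider the polynomial
\[
\prod_{\gamma\in G}(T-\gamma X_y)
\]
in a new variable \(T\).
Its coefficients are homogeneous invariants in \(R[X]\).
After evaluation at \(u\) it has a nonzero root, so some coefficient of positive degree does not vanish at \(u\).
Let \(F'\) be the \(c\)-th power of that coefficient, and let \(m\) be its degree.

Over \(\Q(\zeta_N)\), the map \(\sigma\) is surjective on invariants.
By Theorem~\ref{thm:span}, \(F'\) is a \(\Q(\zeta_N)\)-linear combination of weight enumerators.
Expand \(F'\) in a \(\Z[1/N]\)-basis of \(R\).
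Each component is a rational combination of weight enumerators and has coefficients in \(\Z[1/N]\), so it lies in \(\cJ_m[1/N]\).
At least one component does not vanish at \(u\).
Multiplying it by a power of \(N\) gives \(F\).
\end{proof}

\begin{thm}\label{thm:gleason}
For every admissible \(m\),
\begin{equation}\label{eq:denominator}
\Pi_n(A)\,\cJ_m\subset\cW_m[1/N].
\end{equation}
Let \(\ell\nmid N\) be a prime, and let \(k\) be a field of characteristic \(\ell\) that is an \(R\)-algebra.
The following are equivalent.
\begin{enumerate}
\item \(\ell\nmid\Pi_n(A)\).
\item For every admissible \(m\), the genus-\(n\) weight enumerators of the self-dual codes of length \(m\) span \(k[X]_m^\Gamma\).
\item For every admissible \(m\), the index \([\cJ_m:\cW_m]\) is prime to \(\ell\).
\end{enumerate}
\end{thm}

\begin{proof}
Let \(F\in\cJ_m\), and choose \(t\in M^{\otimes m}\) with \(\sigma(t)=F\).
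Then
\[
\#G\cdot F=\sigma\Bigl(\sum_{\gamma\in G}\gamma t\Bigr).
\]
By Theorem~\ref{thm:span} for \(A^{\oplus m}\), the right-hand side is an \(R\)-linear combination of weight enumerators.
Taking the coefficient of \(1\) in a basis of \(R\) gives \(\#G\cdot F\in\cW_m[1/N]\).
Lemma~\ref{lem:group}(3) now gives \eqref{eq:denominator}.
In particular the index is finite, and (1) implies (3).

If (1) holds, then \(\#G\) is invertible in \(k\), so \(\sigma\) is surjective on invariants over \(k\).
Theorem~\ref{thm:span} then gives (2).

If (1) fails, take \(u\) and \(F\) as in Lemma~\ref{lem:zero}.
Evaluation at \(u\) shows that the image of \(F\) in \(k[X]\) is not in the span of the weight enumerators.
It also shows that \(dF\notin\cW_m\) for every integer \(d\) prime to \(\ell\).
Thus (2) and (3) both fail.
\end{proof}

\begin{cor}
Suppose that \(\Pi_n(A)\) has a prime divisor \(\ell\nmid N\).
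Then the ring \(\cW\) is not finitely generated over \(\Z\).
In particular, this holds for doubly even self-dual binary codes in every genus.
\end{cor}

\begin{proof}
Suppose that \(\cW\) is finitely generated.
Then \(\cW[1/N]\) is noetherian, and \(\cJ[1/N]\) is a finite module over it by \eqref{eq:denominator}.
Let \(k\) be a residue field of \(R\) of characteristic \(\ell\), and take \(u\) and \(F\in\cJ_m\) as in Lemma~\ref{lem:zero}.
Since \(F\) is homogeneous and integral over \(\cW[1/N]\), there is a relation
\[
F^s+a_1F^{s-1}+\cdots+a_s=0,
\qquad a_i\in\cW_{im}[1/N].
\]
Evaluating at \(u\) gives \(F(u)^s=0\), a contradiction.
For doubly even binary codes, \(N=4\) and \(3\mid\Pi_n(A)\).
\end{proof}

\subsection{The binary case in genus one}

Let \(A=\Z/2\Z\) with \(Q(1)=1/4\), and take \(n=1\) and \(c=8\).
Then \(N=4\) and \(\Pi_1(A)=3\).
Put
\[
\varphi=X_0^8+14X_0^4X_1^4+X_1^8,
\qquad
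\psi=X_0^4X_1^4(X_0^4-X_1^4)^4.
\]
Here \(\varphi\) is the weight enumerator of the extended Hamming code.
By Gleason's theorem \cite{Gle}, the complex invariants of degree divisible by \(8\) form the ring \(\C[\varphi,\psi]\).
The term of \(\varphi^i\psi^j\) of lowest degree in \(X_1\) is \(X_0^{8i+20j}X_1^{4j}\).
It follows that \(\cJ=\Z[\varphi,\psi]\).

We determine \(\cW[1/2]\) exactly.
The resulting congruence is analogous to that of Borcherds for theta series of even unimodular lattices \cite[Section~12]{Bor}.

\begin{prop}\label{prop:binary}
Let \(m>0\) be divisible by \(8\), and let
\[
F=\sum_{0\le j\le m/24}a_j\,\varphi^{m/8-3j}\psi^j,
\qquad a_j\in\Z[1/2].
\]
Then \(F\in\cW_m[1/2]\) if and only if either \(24\nmid m\), or \(24\mid m\) and \(3\mid a_{m/24}\).
\end{prop}

\begin{proof}
Take \(k=\F_9\) and \(u\) as in Lemma~\ref{lem:zero}.
Then \(\varphi(u)=0\), and hence \(\psi(u)\ne0\).
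If \(24\mid m\) and \(F\in\cW_m[1/2]\), then
\[
0=F(u)=a_{m/24}\,\psi(u)^{m/24}.
\]
The condition is therefore necessary.

For sufficiency, \eqref{eq:denominator} gives \(3\cJ\subset\cW[1/2]\).
It remains to prove \(\varphi\cJ\subset\cW[1/2]\), and this may be checked after localizing at \(3\).
Put \(\mathcal O=\Z_{(3)}[\sqrt{-1}]\), a local ring with residue field \(k\).

By Lemmas~\ref{lem:group}(3) and~\ref{lem:zero}, a Sylow \(3\)-subgroup \(\langle g\rangle\) of \(G\) has order \(3\) and acts nontrivially on \(M\otimes k\).
Choose linear forms \(x,y\) over \(k\) with \(gy=y\ne0\) and \(gx=x+y\).
The form \(\nu=x^3-xy^2\) is fixed by \(g\), and
\[
k[X]_8=\bigoplus_{j=0}^2\nu^jy^{6-3j}\,k[X]_2.
\]
Since \((g-1)^2x^2=2y^2\ne0\), the \(k[\langle g\rangle]\)-module \(k[X]_2\) is free.
Hence \(k[X]_8\) is free, and by Nakayama's lemma \(\mathcal O[X]_8\) is free over \(\mathcal O[\langle g\rangle]\).
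Therefore \(\varphi=(1+g+g^2)\xi\) for some \(\xi\in\mathcal O[X]_8\).

For homogeneous \(F_1\in\cJ\), we get
\[
[G:\langle g\rangle]\,\varphi F_1=\sum_{\gamma\in G}\gamma(\xi F_1).
\]
The right-hand side is the image under \(\sigma\) of an invariant tensor over \(\mathcal O\).
By Theorem~\ref{thm:span}, it is an \(\mathcal O\)-linear combination of weight enumerators.
The index on the left is prime to \(3\).
Taking real parts of the coefficients gives \(\varphi F_1\in\cW\otimes_\Z\Z_{(3)}\).
\end{proof}

\subsection{Examples}

\begin{ex}
Let \(n=1\), and let \(A\) be the split module with \(L=\F_p^r\).
The set \(X(D,\omega)\) is nonempty exactly when \(\dim D\le1\), or \(\dim D=2\) and \(\omega\ne0\).
By Proposition~\ref{prop:split} and Theorem~\ref{thm:base-change},
\[
\dim_kI(A;k)=1+\frac{p^r-1}{p-1}+\frac{(p^r-1)(p^{r-1}-1)}{p^2-1}
\]
for every field \(k\) containing a primitive \(p\)-th root of unity.
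For \(p=2\) and \(k=\F_3\), this gives \(2,5,15,51\) for \(r=1,2,3,4\).

For \(r=1\), the Gram matrix of \(\one_L,\one_H\) under the standard pairing has determinant \(p^2-1\).
The pairing on the invariants therefore degenerates in every characteristic dividing \(p^2-1\), although the dimension does not change.
\end{ex}

\begin{ex}
For doubly even self-dual binary codes, \(\Pi_n(A)=\prod_{i=1}^n(4^i-1)\).
By Theorem~\ref{thm:gleason}, the odd characteristics in which Gleason's theorem fails for some length are \(3\) in genus one, \(3,5\) in genus two, and \(3,5,7\) in genus three.

In genus one, the extended Golay code and the extended quadratic residue code of length \(48\) have weight enumerators
\[
\varphi^3-42\psi,
\qquad
\varphi^6-84\varphi^3\psi+246\psi^2.
\]
In both cases the last coefficient is divisible by \(3\), as Proposition~\ref{prop:binary} requires.
\end{ex}

\begin{thebibliography}{99}

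\bibitem{BDHO}
E.~Bannai, S.~T. Dougherty, M.~Harada, and M.~Oura,
\emph{Type II codes, even unimodular lattices, and invariant rings},
IEEE Trans. Inform. Theory \textbf{45} (1999), 1194--1205.

\bibitem{Bor}
R.~E. Borcherds,
\emph{Automorphic forms on \(\mathrm O_{s+2,2}(\mathbb R)\) and infinite products},
Invent. Math. \textbf{120} (1995), 161--213.

\bibitem{CW}
H.~E.~A. Campbell and D.~L. Wehlau,
\emph{Modular invariant theory},
Encyclopaedia Math. Sci., vol.~139, Springer, 2011.

\bibitem{Dav}
A.~Davydov,
\emph{Modular invariants for group-theoretical modular data. I},
J. Algebra \textbf{323} (2010), 1321--1348.

\bibitem{Edm}
A.~L. Edmonds,
\emph{Surface symmetry. I},
Michigan Math. J. \textbf{29} (1982), 171--183.

\bibitem{ES}
S.~Ehlen and N.-P. Skoruppa,
\emph{Computing invariants of the Weil representation},
\(L\)-functions and automorphic forms, Contrib. Math. Comput. Sci., vol.~10, Springer, 2017, pp.~81--96.

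\bibitem{Gle}
A.~M. Gleason,
\emph{Weight polynomials of self-dual codes and the MacWilliams identities},
Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome~3, Gauthier-Villars, 1971, pp.~211--215.

\bibitem{MVW}
C.~M{\oe}glin, M.-F. Vign\'eras, and J.-L. Waldspurger,
\emph{Correspondances de Howe sur un corps \(p\)-adique},
Lecture Notes in Math., vol.~1291, Springer, 1987.

\bibitem{MG}
F.~Montealegre-Mora and D.~Gross,
\emph{Rank-deficient representations in the theta correspondence over finite fields arise from quantum codes},
Represent. Theory \textbf{25} (2021), 193--223.

\bibitem{MS}
M.~K.-H. M\"uller and N.~R. Scheithauer,
\emph{The invariants of the Weil representation of \(\mathrm{SL}_2(\Z)\)},
preprint, 2022.

\bibitem{NRS}
G.~Nebe, E.~M. Rains, and N.~J.~A. Sloane,
\emph{Self-dual codes and invariant theory},
Algorithms Comput. Math., vol.~17, Springer, 2006.

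\bibitem{Our}
M.~Oura,
\emph{On the integral ring spanned by genus two weight enumerators},
Discrete Math. \textbf{308} (2008), 3722--3725.

\bibitem{Run}
B.~Runge,
\emph{Codes and Siegel modular forms},
Discrete Math. \textbf{148} (1996), 175--204.

\bibitem{Sko}
N.-P. Skoruppa,
\emph{Jacobi forms of critical weight and Weil representations},
Modular forms on Schiermonnikoog, Cambridge Univ. Press, 2008, pp.~239--266.

\bibitem{Wal}
J.-L. Waldspurger,
\emph{D\'emonstration d'une conjecture de dualit\'e de Howe dans le cas \(p\)-adique, \(p\ne2\)},
Festschrift in honor of I.~I. Piatetski-Shapiro, Part~I, Israel Math. Conf. Proc., vol.~2, Weizmann, 1990, pp.~267--324.

\bibitem{Wei}
A.~Weil,
\emph{Sur certains groupes d'op\'erateurs unitaires},
Acta Math. \textbf{111} (1964), 143--211.

\end{thebibliography}

\end{document}
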